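\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\Sg{{\Sigma}}
\def\T{{\cal T}}
\def\SH{{\cal SH}}
\def\<{\langle}
\def\>{\rangle}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}

\title{Two symmetric closed characteristics\\ from the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg\subset\R^{2n}$, $n\ge 2$, be a compact strictly convex
hypersurface with $\Sg=-\Sg$. We give a short proof of W.~Wang's theorem that
$\Sg$ carries at least two geometrically distinct symmetric closed
characteristics. The proof applies the Krasnoselskii genus to one explicit
linear space of test functions. It uses no Morse or Maslov-type index, and it
works for $C^2$ hypersurfaces with no assumption on the curvature.}
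\end{abstract}

\section{Introduction and main results}

Throughout this article $\Sg$ is a $C^2$ hypersurface which bounds a compact
convex body in $\R^{2n}$, contains no line segment, and satisfies $\Sg=-\Sg$.
We write $\SH(2n)$ for the class of these hypersurfaces. For $y\in\Sg$, let
$N_\Sg(y)$ be the outward normal vector with $N_\Sg(y)\cdot y=1$. A {\it closed
characteristic} is a pair $(\tau,y)$, with $\tau>0$ and $y:\R\to\Sg$, such that
\begin{equation}\label{1.1}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0),\qquad\mbox{where }
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
We call it {\it prime} when $\tau$ is the least period of $y$, and
{\it symmetric} when $y(\R)=-y(\R)$. Closed characteristics with different
images are {\it geometrically distinct}. The set of images of the symmetric
ones is denoted by $\T_s(\Sg)$.

On a convex hypersurface without symmetry, one closed characteristic was found
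by P.~Rabinowitz \cite{Rab1} and A.~Weinstein \cite{Wei}, and a second one by
I.~Ekeland--L.~Lassoued \cite{EkL}, I.~Ekeland--H.~Hofer \cite{EkH} and
A.~Szulkin \cite{Szu}. Y.~Long and C.~Zhu \cite{LoZ} raised the bound to
$[\frac n2]+1$. The optimal bound $n$ is due to C.~Liu, Y.~Long and C.~Zhu
\cite{LLZ} when $\Sg=-\Sg$, and to E.~\c{C}ineli, V.~Ginzburg and B.~G\"urel
\cite{CGG} without symmetry. These bounds count all closed characteristics,
symmetric or not.

For the symmetric ones, M.~Girardi \cite{Gir} obtained $^\#\T_s(\Sg)\ge1$ in
1984. In \cite{Wan}, W.~Wang conjectured that $^\#\T_s(\Sg)\ge n$ and proved
that $^\#\T_s(\Sg)\ge2$. His theorem was extended to cyclic symmetries by
D.~Zhang \cite{Zha}, to dynamically convex hypersurfaces by H.~Liu and L.~Zhang
\cite{LiZ}, and in both directions by M.~Abreu, H.~Liu and L.~Macarini
\cite{ALM}. We give a new proof of it, in the following form.

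\medskip
{\bf Theorem 1.1.} {\it If $n\ge2$ and $\Sg\in\SH(2n)$, then
$^\#\T_s(\Sg)\ge2$.}
\medskip

This contains Theorem 1.1 of \cite{Wan}, where $\Sg$ is of class $C^3$ and the
proof uses that its curvature is positive.

The proof in \cite{Wan} combines the Fadell--Rabinowitz index, a finite
dimensional reduction, equivariant Gromoll--Meyer theory, and iteration formulae
for the Maslov-type index, checked on each symplectic normal form. To our
knowledge, the later proofs also pass through equivariant Morse or Floer homology
and the indices of iterated orbits. Here we never linearize the flow. Apart from
standard facts of analysis, we use only the Borsuk--Ulam theorem and the
classical minimax theorem for even functionals (Theorem 2.4 below).

The argument is a count. Suppose that there is just one symmetric closed
characteristic, with half period $\sigma$, and let $N$ be even. The dual action
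functional is even, and below the level corresponding to time $(N+1)\sigma$ it
has at most $N/2$ critical circles. Each has genus $2$, so compact symmetric sets
below this level have genus at most $N$. Now follow the orbit for $N$ half
periods and multiply each of the $N$ pieces by its own real constant. This gives
$N$ independent test functions. Since $n\ge2$, a slow rotation in a transverse
plane gives one more. For large $N$ they produce a sphere of genus $N+1$ below
that level, which is a contradiction.

Several ingredients are borrowed. The dual action principle is due to F.~Clarke
and I.~Ekeland \cite{ClE}, and anti-periodic curves are used in \cite{Gir} and
\cite{Wan}. The plan of showing that the iterates of one orbit cannot carry all
the minimax values comes from \cite{EkH}, and is also the plan of \cite{Wan}.
Cutting a solution into pieces and rescaling them independently is the device
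behind Courant's nodal domain theorem; see \cite{DrR} for its use in a nonlinear
minimax problem. The step which we have not found in the literature is
Proposition 3.2. It replaces both the estimates on the growth of the index and
the local Morse theory which links the index to the minimax values.

We write $a\cdot b$ and $|a|$ for the Euclidean inner product and norm, and
$\<\cdot,\cdot\>$ and $\|\cdot\|$ for those of $E=L^2([0,1],\R^{2n})$. A prime
on a function or functional denotes its gradient.

\section{A variational structure for symmetric closed characteristics}

This section sets up the dual action functional and recalls the minimax theorem
which we apply to it.

Let $j$ be the norm on $\R^{2n}$ whose unit sphere is $\Sg$, and put
$H=\frac12j^2$. Then $H$ is $C^1$ and strictly convex, and $H'=N_\Sg$ on $\Sg$.
The vector field $JN_\Sg$ is $C^1$, odd and nowhere zero on $\Sg$. In particular
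its trajectories are defined on $\R$ and are determined by their initial points.

Let $G(a)=\sup_x\,(a\cdot x-H(x))$. By Legendre duality (\S26 of \cite{Roc}),
$G$ is convex and $C^1$, the maps $H'$ and $G'$ are mutually inverse
homeomorphisms of $\R^{2n}$, and $G(H'(x))=H(x)$. Like $H$, the function $G$ is
even, homogeneous of degree two, and positive away from $0$. Hence
\begin{equation}\label{2.1}
H'(\lambda x)=\lambda H'(x),\qquad G'(\lambda a)=\lambda G'(a),\qquad
G'(a)\cdot a=2G(a)
\end{equation}
for all real $\lambda$, {\it of either sign}. Being continuous with linear
growth, $H'$ and $G'$ act continuously on $E$ by composition. The functional
\[ F(u)=\int_0^1G(u(t))\,dt \]
is convex and $C^1$ on $E$, with gradient $G'(u)$, and
$\kappa\|u\|^2\le F(u)\le\kappa^{-1}\|u\|^2$ for some $\kappa>0$.

For $u\in E$ put
\begin{equation}\label{2.2}
Ku(t)=\frac12\left(\int_0^tJu(s)\,ds-\int_t^1Ju(s)\,ds\right),\qquad
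Q(u)=\frac12\<Ku,u\>.
\end{equation}
Thus $Ku$ is the unique primitive of $Ju$ with $Ku(1)=-Ku(0)$. The operator $K$
has kernel $\frac12\,{\rm sgn}(t-s)J$, so it is compact and self-adjoint. For
any unit vector $e\in\R^{2n}$,
\begin{equation}\label{2.3}
w(t)=(\cos\pi t)\,e+(\sin\pi t)\,Je\qquad\mbox{satisfies}\qquad
\|w\|=1,\quad Kw=\frac1\pi\,w,
\end{equation}
because $\dot w=\pi Jw$ and $w(1)=-w(0)$. Our dual action functional and its
gradient are
\begin{equation}\label{2.4}
\Psi(u)=\frac12F(u)^2-Q(u),\qquad \Psi'(u)=F(u)\,G'(u)-Ku.
\end{equation}

{\bf Proposition 2.1.} {\it The even $C^1$ functional $\Psi$ is bounded below
and satisfies the Palais--Smale condition.}

\medskip
{\bf Proof.} Since $\Psi(u)\ge\frac12\kappa^2\|u\|^4-\frac12\|K\|\,\|u\|^2$, it
is bounded below and every Palais--Smale sequence $(u_k)$ is bounded. Along a
subsequence, $Ku_k$ converges and $F(u_k)\to\mu\ge0$. If $\mu=0$, then
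$u_k\to0$. If $\mu>0$, then $G'(u_k)=(\Psi'(u_k)+Ku_k)/F(u_k)$ converges, and so
does $u_k=H'(G'(u_k))$. \hb

{\bf Proposition 2.2.} {\it Let $u\ne0$ be a critical point of $\Psi$, and put
$T=1/F(u)$. Then there is a symmetric closed characteristic $(2T,y)$ such that}
\begin{equation}\label{2.5}
y(t+T)=-y(t),\qquad u(t)=\sqrt{2/T}\;H'(y(Tt)),\qquad \Psi(u)=-\frac1{2T^2}.
\end{equation}

{\bf Proof.} By (\ref{2.4}), the curve $x=TKu$ equals $G'(u)$. Hence $u=H'(x)$,
$\dot x=TJH'(x)$ and $x(1)=-x(0)$. So $H(x)=G(u)$ is constant in $t$, and
integration shows that its value is $F(u)=1/T$. Therefore
$y(t)=\sqrt{T/2}\;x(t/T)$ is a trajectory of $JN_\Sg$ on $\Sg$, which we extend
to $\R$. The trajectories $y(\cdot+T)$ and $-y$ agree at $0$, so they coincide.
Finally $\<\Psi'(u),u\>=0$ gives $Q(u)=F(u)^2$, whence
$\Psi(u)=-\frac12F(u)^2$. \hb

{\bf Definition 2.3.} {\it Let $A=-A$ be a closed subset of $E$ with
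$0\notin A$. Its genus $\gamma(A)$ is the least $k$ for which there is a
continuous odd map $A\to\R^k\setminus\{0\}$. We put $\gamma(\emptyset)=0$, and
$\gamma(A)=\infty$ if there is no such $k$.}
\medskip

By the Borsuk--Ulam theorem, a set which is homeomorphic to $S^N$ by an odd map
has genus $N+1$. The next statement is the Lusternik--Schnirelmann theorem for
even functionals.

\medskip
{\bf Theorem 2.4.} (D.~Clark \cite{Cla}; see also Theorem 9.1 of \cite{Rab2} and
its proof.) {\it Let $\Psi$ be any even $C^1$ functional on $E$ which vanishes
at $0$, is bounded below and satisfies the Palais--Smale condition. Put
\[ c_k=\inf_{\gamma(A)\ge k}\ \sup_A\Psi,\qquad\mbox{so that}\quad
-\infty<c_1\le c_2\le\cdots. \]
If $c_k=\cdots=c_{k+l}=c<0$ with $l\ge0$, then the set of critical points of
$\Psi$ at level $c$ has genus at least $l+1$. In particular, every negative
$c_k$ is a critical value.}

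\section{An iteration estimate for symmetric closed characteristics}

We now construct the space of test functions. The first lemma is a substitute
for Lipschitz continuity of $G'$.

\medskip
{\bf Lemma 3.1.} {\it For every $\epsilon>0$ there is $C>0$ such that}
\[ |G'(a)-G'(b)|\le\epsilon\sqrt{G(a)}+C|a-b|,\qquad\forall\,a,b\in\R^{2n}. \]

{\bf Proof.} By homogeneity we may restrict to the compact set $|a|+|b|=1$.
There the continuous function $f=|G'(a)-G'(b)|-\epsilon\sqrt{G(a)}$ is negative
where $a=b$. So $f/|a-b|$ is continuous, hence bounded, on the compact subset
$\{f\ge0\}$. \hb

{\bf Proposition 3.2.} {\it Let $n\ge2$, and let $(2\sigma,y)$ be a closed
characteristic with $y(t+\sigma)=-y(t)$ for all $t$. For every sufficiently
large integer $N$, there is a linear subspace $W\subset E$ of dimension $N+1$
such that}
\begin{equation}\label{3.1}
(N+1)\,\sigma\,Q(v)>F(v),\qquad\forall\,v\in W\setminus\{0\}.
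\end{equation}

{\bf Proof.} {\bf Step 1.} {\it The space $W$.} Put $p=y(0)$, $T=N\sigma$,
$t_k=k/N$ and $z(t)=y(Tt)$. Then
\[ \dot z=TJH'(z),\qquad z(t_k)=(-1)^kp. \]
Let $V$ consist of the functions $u=\lambda H'(z)$, where
$\lambda:[0,1]\to\R$ takes a constant value $\lambda_k$ on each interval
$\Delta_k=(t_{k-1},t_k)$, $1\le k\le N$. As $H'(z)$ never vanishes, $\dim V=N$.
For such a $u$ we have $G'(u)=\lambda z$ by (\ref{2.1}), and
$TJu=\lambda\dot z$. In particular
\begin{equation}\label{3.2}
T\int_{\Delta_k}Ju\,dt=2(-1)^k\lambda_k\,p,\qquad\mbox{so}\qquad
\int_{\Delta_k}u\,dt\in\R Jp.
\end{equation}
Since $n\ge2$, there is a unit vector $e$ orthogonal to $p$ and $Jp$. Then $Je$
is also orthogonal to both. Define $w$ by (\ref{2.3}). The vector
$\int_0^1w\,dt=\frac2\pi Je$ is not in $\R Jp$, so $w\notin V$ by (\ref{3.2}).
Hence $W=V\oplus\R w$ has dimension $N+1$.

\medskip
{\bf Step 2.} {\it The form $Q$ on $W$.} Let $u=\lambda H'(z)\in V$ and consider
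\[ r=TKu-G'(u)=TKu-\lambda z. \]
On $\Delta_k$ we have $\dot r=TJu-\lambda_k\dot z=0$, so $r$ is equal there to
the constant $TKu(t_k)-\lambda_kz(t_k)$. This constant lies in $\R p$, by
(\ref{2.2}) and (\ref{3.2}). Now $p$ is orthogonal to each
$\int_{\Delta_k}u\,dt$ and to each $w(t)$. Therefore $\<r,u\>=\<r,w\>=0$, that
is,
\[ \<TKu,u\>=\<G'(u),u\>=2F(u),\qquad \<TKu,w\>=\<G'(u),w\>. \]
For $v=u+sw$ with $s\in\R$, these identities and (\ref{2.3}) give
\begin{equation}\label{3.3}
TQ(v)=F(u)+s\<G'(u),w\>+\frac{T}{2\pi}s^2.
\end{equation}

{\bf Step 3.} {\it The estimate.} By convexity,
$F(u)\ge F(v)-s\<G'(v),w\>$. So (\ref{3.3}) yields
\begin{equation}\label{3.4}
TQ(v)\ge F(v)-|s|\,\|G'(v)-G'(u)\|+\frac{T}{2\pi}s^2.
\end{equation}
Apply Lemma 3.1 with $\epsilon^2=\sigma/(2\pi)$; the resulting $C$ does not
depend on $N$. Taking $L^2$ norms, and then using
$\alpha\beta\le\frac{1}{2N}\alpha^2+\frac N2\beta^2$, we get
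\[ |s|\,\|G'(v)-G'(u)\|\le\epsilon|s|\sqrt{F(v)}+Cs^2
\le\frac{F(v)}{2N}+\left(\frac{T}{4\pi}+C\right)s^2. \]
If $N\ge2$ and $T=N\sigma\ge4\pi C$, it follows that for $v\ne0$
\[ N\sigma\,Q(v)\ge\left(1-\frac1{2N}\right)F(v)>\frac{N}{N+1}\,F(v). \]
This is (\ref{3.1}). \hb

{\bf Remark 3.3.} If $\Sg$ has positive curvature, as in \cite{Wan}, then $G'$
has a Lipschitz constant $L$ and Lemma 3.1 is not needed. In that case
(\ref{3.4}) gives $N\sigma Q\ge F$ on $W$ as soon as $N\sigma\ge2\pi L$.

\section{Proof of the main theorem}

It remains to compare Proposition 3.2 with the critical set of $\Psi$.

\medskip
{\bf Proof of Theorem 1.1.} For $w$ as in (\ref{2.3}) and small $s>0$ we have
$\Psi(\pm sw)=\frac12s^4F(w)^2-\frac{s^2}{2\pi}<0$, so $c_1<0$. By Proposition
2.1 and Theorem 2.4, $\Psi$ has a nonzero critical point. By Proposition 2.2,
$\T_s(\Sg)\ne\emptyset$. Suppose that $\T_s(\Sg)$ has only one element.
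Represent it by a prime closed characteristic $(\tau,y)$, and put
$\sigma=\tau/2$.

Let $u$ be any nonzero critical point, and $T=1/F(u)$. The closed characteristic
given by Proposition 2.2 has the same image as $y$, so it is a time shift of
$y$. Hence $y(t+T)=-y(t)$. This forces $2T\in\tau\Z$ and $T\notin\tau\Z$, so
$T=m\sigma$ with $m$ odd. In particular $y(t+\sigma)=-y(t)$. By (\ref{2.5}),
every negative critical value is one of the numbers
\[ d_m=-\frac1{2m^2\sigma^2},\qquad m=1,3,5,\ldots, \]
and every critical point at level $d_m$ is one of the functions
\[ u_\theta(t)=\sqrt{2/(m\sigma)}\;H'(y(m\sigma t+\theta)),\qquad
\theta\in\R/\tau\Z. \]
The map $\theta\mapsto u_\theta$ is continuous, and it is injective because the
value $u_\theta(0)$ determines $y(\theta)$. So it is a homeomorphism of the
circle onto its image. Since $u_{\theta+\sigma}=-u_\theta$, the map
$u_\theta\mapsto(\cos\frac{\pi\theta}\sigma,\sin\frac{\pi\theta}\sigma)$ is
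continuous and odd. Thus the critical set at each negative level has genus at
most $2$. By Theorem 2.4,
\begin{equation}\label{4.1}
\mbox{each negative $c_k$ is some $d_m$, and each $d_m$ equals $c_k$ for at most
two values of $k$.}
\end{equation}

Now take a large {\it even} $N$ and the space $W$ of Proposition 3.2. Put
$S=(N+1)\sigma$ and $A=\{v\in W\mid F(v)=1/S\}$. Radial projection is an odd
homeomorphism from $A$ onto the unit sphere of $W$, so $\gamma(A)=N+1$. On $A$
we have $Q>1/S^2$ by (\ref{3.1}), and hence $\Psi<-1/(2S^2)=d_{N+1}$. As $A$ is
compact,
\[ c_1\le c_2\le\cdots\le c_{N+1}<d_{N+1}<0. \]
So these $N+1$ numbers all belong to $\{d_1,d_3,\ldots,d_{N-1}\}$, a set with
$N/2$ elements. Three of them must coincide, which contradicts (\ref{4.1}).
Therefore $^\#\T_s(\Sg)\ge2$. \hb

\end{document}
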